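# Detection-efficiency mismatch costs the BB84 protocol only a second-order loss of key

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary can exploit a mismatch between the detectors of a quantum key distribution (QKD) receiver by choosing the modes and the photon number of the incoming light. Existing security proofs either require a detailed model of this mismatch or lose key at first order in its size. We show that the true loss for BB84 is of second order. If the click probabilities in the two bases agree up to a relative deviation $\epsilon<1/2$, the asymptotic key rate falls below the mismatch-free formula by at most $5\epsilon^2/[4\ln2\,(1-2\epsilon)]$ bits per detected round. We also determine the optimal coefficient of $\epsilon^2$. The result covers any number of photons and modes, interference between modes, dark counts and coherent attacks. For an active receiver with efficiency ratio at least $1/\sqrt5$, we further prove that multi-photon signals give the adversary no advantage in the worst case.

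## I. Introduction

The standard analysis of BB84 [1] assumes that Bob's probability of a click does not depend on his basis. Unequal detector efficiencies violate this assumption. When the efficiencies depend on the spatial-temporal mode, the adversary Eve can choose how it is violated [2].

Zhang, Coles, Winick, Lin and Lütkenhaus [3] treated this problem without a photon-number cut-off by introducing the flag-state squasher. Their key rates are numerical and require every efficiency in a fixed, small set of non-interfering modes. They also rest on inequalities for double clicks, errors and cross clicks that were supported only numerically. Trushechkin [4] gave an analytical proof for a mode-independent mismatch, and Ye [5] analyzed the monotonicity of the cross-click operators. Analytical rates are also known for fixed efficiencies when Bob receives at most one photon [6,7].

A second line of work assumes only a bound on the mismatch. Building on Refs. [8,9], Marøy, Lydersen and Skaar [10] proved, for arbitrary incoming light,

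$$K\ge\eta\,Q_X[1-h(e_X)]-Q_Z\,h(e_Z).\tag{1}$$

Here $K$ is the key rate, $\eta$ is the worst-case efficiency ratio, and $h$ is the binary entropy in bits. The quantities $Q_X,Q_Z$ and $e_X,e_Z$ are the click probabilities and error rates in the two bases. Finite-size proofs followed, based on phase-error estimation [11–13] or on the flag-state squasher with noise channels [14,15]. To our knowledge, every bound that allows an unknown mode dependence and an unrestricted photon number loses key at least at first order in the mismatch, unless the receiver is modified.

In this paper we remove the first-order loss. In terms of one mismatch parameter $\epsilon<1/2$, defined in Eq. (3), we prove

$$K\ge Q_Z\left[1-h(e_X)-h(e_Z)-\frac{5\epsilon^2}{4\ln2\,(1-2\epsilon)}\right].\tag{2}$$

We then find the best possible coefficient of $\epsilon^2$, together with an attack that attains it. Finally, we determine the exact worst case for active receivers. No bound on the multi-photon weight is needed, so the unproven inequalities of Ref. [3] play no role.

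The first order cancels for a simple reason. Eve can hide errors by placing them in signals that the test basis detects poorly. To do so she must spread the errors unevenly, and the concavity of entropy then reduces her information. An analysis that passes through a single phase-error rate sees only the first effect.

Section II specifies the receiver. Section III develops the method, Sect. IV derives the key rates, and Sect. V concludes.

## II. Experimental configuration

Alice has an ideal single-photon source. We use the entanglement-based picture and let Eve prepare any state $\rho_{ABE}$, where $A$ is a qubit and $B$ has a separable Hilbert space. We write $X,Y,Z$ for the Pauli operators and $P_\pm=(1\pm X)/2$.

The key is drawn from the $Z$ basis, and the $X$ basis is used for testing. Bob announces whether he saw a click, and he assigns a random bit to a double click. His detectors have no memory.

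An active receiver uses the same two detectors for both bases. A passive receiver has a beam splitter and two arms. In the passive case, Bob selects the basis with a private coin and reads only that arm. This is a change of classical post-processing relative to Ref. [3], where cross clicks are discarded. A different reduction of passive to active receivers appears in Ref. [16].

Privacy amplification depends only on the triple

$$\mathsf R=(C,M_+,M_-).$$

Here $C$ is the POVM element for a click in the $Z$ basis, and $M_\pm$ are the elements for the two outcomes in the $X$ basis. Put $C_X=M_++M_-$. We say that the receiver has *mismatch at most* $\epsilon$ if, for some $\nu>0$,

$$\nu(1-\epsilon)\,C_X\le C\le\nu(1+\epsilon)\,C_X.\tag{3}$$

This is the only property of the detectors that our general bound uses. For linear-optical receivers it can be verified with single photons (Sect. III D).

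## III. Key-rate calculation method

### A. Formulation of the key-rate bound as a linear inequality

The observed quantities are $Q_Z=\operatorname{Tr}\rho C$, $Q_X=\operatorname{Tr}\rho C_X$ and $e_X=q/Q_X$, where

$$q=\operatorname{Tr}\rho\,(P_+\otimes M_-+P_-\otimes M_+).$$

Eve's unnormalized state for a detected key bit $z$ is $\omega_z=\operatorname{Tr}_{AB}[(|z\rangle\langle z|\otimes C)\rho]$. With $S(\omega)=-\operatorname{Tr}\omega\ln\omega$, the privacy-amplification term is

$$H=S(\omega_0)+S(\omega_1)-S(\omega_0+\omega_1).$$

This is $Q_Z$ times the conditional entropy of the key bit given $E$, in nats. When almost all rounds use the $Z$ basis, the rate against collective attacks satisfies $K\ge H/\ln2-Q_Zh(e_Z)$ [17].

From now on a *receiver* is any triple of bounded positive operators, and states need not be normalized. Replacing $M_\pm$ by $\nu M_\pm$ changes none of $H$, $Q_Z$ and $e_X$, so we may set $\nu=1$.

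Fix $0<e<1/2$ and define

$$x=1-2e,\qquad u=\operatorname{artanh}x,\qquad L=\frac ux,\qquad k=\frac{ux}{L-1},$$

$$c=\tfrac12ux(k-1),\qquad\tilde c=\tfrac12u^2(1-x^2).\tag{4}$$

Appendix A shows that $0<\tilde c\le c\le x^2$. We also need the function

$$\phi(r)=\ln2\left[1-h\!\left(\tfrac{1-r}2\right)\right]=-\frac12\int_0^1\ln(1-r^2t^2)\,\frac{dt}{t^2}.\tag{5}$$

Both expressions have the series $\sum_{n\ge1}r^{2n}/[2n(2n-1)]$. Note that $\phi'(x)=u$ and $\phi(x)=ux-\ln\cosh u$.

We say that $\mathsf R$ *admits the penalty* $\kappa$ if every state satisfies

$$H\ge[\phi(x)-\kappa]\,Q_Z+2u\,(eQ_X-q).\tag{6}$$

If $e_X\le e$, the last term is nonnegative, and so

$$K\ge Q_Z\,[1-h(e)-h(e_Z)-\kappa/\ln2].\tag{7}$$

### B. Simplification of the problem: Reduction to a qubit

We say that $\mathsf R$ is *composed from* receivers $\mathsf R_l$ if $\mathsf R=\sum_lV_l^\dagger\mathsf R_lV_l$, entry by entry, for some linear maps $V_l$. In that case $\omega_z$, $Q_Z$, $Q_X$ and $q$ are sums of the corresponding quantities for the pairs $(\mathsf R_l,V_l\rho V_l^\dagger)$. Since $H$ is concave and homogeneous in $(\omega_0,\omega_1)$,

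$$H_{\mathsf R}(\rho)\ge\sum_lH_{\mathsf R_l}(V_l\rho V_l^\dagger).\tag{8}$$

Hence a penalty admitted by every $\mathsf R_l$ is admitted by $\mathsf R$.

Unlike a squashing map [3,18], a composition need not preserve the trace or reproduce Bob's key bit. This freedom lets us avoid flag states.

**Theorem 1 (Qubit reduction).** *Every finite-dimensional receiver satisfying Eq. (3) with $\nu=1$ and $0<\epsilon<1$ is composed from the qubit receivers*

$$\mathsf Q(d,g)=(1+dZ+gX,\;P_+,\;P_-),\qquad d^2+g^2=\epsilon^2.$$

*A penalty admitted by all of these is admitted by every receiver satisfying the same condition, in any dimension.*

*Proof.* On the support of $C_X$, write

$$C=C_X^{1/2}(1+\epsilon\Delta)C_X^{1/2},\qquad M_\pm=C_X^{1/2}\,\frac{1\pm O}2\,C_X^{1/2},$$

with Hermitian contractions $\Delta$ and $O$. Take three copies of this support. Let $\hat O$ act as

$$\begin{pmatrix}O&\sqrt{1-O^2}\\ \sqrt{1-O^2}&-O\end{pmatrix}$$

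on copies 1 and 2, and as the identity on copy 3. Define $\hat\Delta$ in the same way using copies 1 and 3. Both operators square to the identity, and they compress to $O$ and $\Delta$ on copy 1.

By Jordan's lemma, as used in device-independent QKD [19], the space splits into orthogonal common invariant subspaces of dimension at most two. On an irreducible two-dimensional block, choose a basis in which $\hat O=X$ and $\hat\Delta=Z\cos\theta+X\sin\theta$. This block is $\mathsf Q(\epsilon\cos\theta,\epsilon\sin\theta)$. A one-dimensional block is a compression of $\mathsf Q(0,\pm\epsilon)$ to an eigenvector of $X$. This proves the first claim.

In infinite dimension, compress $\mathsf R$ and $\rho$ to increasing finite-dimensional subspaces of $B$. Compression preserves Eq. (3). Every term of Eq. (6) is continuous in trace norm, because the conditional entropy of a bit has a dimension-independent continuity bound [20]. So Eq. (6) passes to the limit. ∎

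### C. Penalties for qubit receivers

Consider $\mathsf Q(d,g)$ with $d^2+g^2<1$. For $j=\pm$, define

$$\sigma_j=\frac{C^{1/2}\langle j|\rho_{AB}|j\rangle C^{1/2}}{Q_Z},\qquad N_j=C^{-1/2}(jX-x)C^{-1/2},$$

where $|j\rangle$ is an $X$ eigenstate of Alice. Then $\sigma=\sigma_++\sigma_-$ has unit trace, and

$$\sum_j\operatorname{Tr}\sigma_jN_j=2(eQ_X-q)/Q_Z.$$

As in Ref. [4], we apply the uncertainty relation $H(Z|E)+H(X|B)\ge\ln2$ [21] to the state conditioned on a click. It shows that Eq. (6) holds whenever, for all such $\sigma_\pm$,

$$F:=\ln2-\sum_jS(\sigma_j)+S(\sigma)-u\sum_j\operatorname{Tr}\sigma_jN_j\;\ge\;\phi(x)-\kappa.\tag{9}$$

The next lemma is a dual bound in the spirit of Ref. [22].

**Lemma 1.** *For every real $\zeta$, the receiver $\mathsf Q(d,g)$ admits as a penalty the largest eigenvalue of the $2\times2$ matrix*

$$\Phi(\zeta,d,g)=\ln\Big[\tfrac12\sum_j\exp(\zeta Z+uN_j)\Big]-\zeta Z+\phi(x).\tag{10}$$

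*Proof.* Put $\tau_j=\exp(\zeta Z+uN_j)$. Monotonicity of the relative entropy gives

$$\sum_jD(\sigma_j\|\tau_j)\ge D(\sigma\|\tau_++\tau_-).$$

Expanding both sides yields $F\ge\phi(x)-\operatorname{Tr}\sigma\Phi$. ∎

**Lemma 2.** *The receiver $\mathsf Q(0,g)$ admits the penalty $g^2/[4(1-|g|)^2]$. The receiver $\mathsf Q(d,0)$ admits the penalty $c\,d^2/(1-d^2)$.*

*Proof.* The eigenvalues of $\Phi(0,0,g)$ are $\Psi(v)$ at $v=1/(1\pm g)$, where

$$\Psi(v)=\ln\cosh(uv)-uvx+\phi(x).\tag{11}$$

We have $\Psi(1)=\Psi'(1)=0$. Since $\cosh t\ge1+t^2/2\ge\sqrt2\,t$,

$$\Psi''(v)=\frac{u^2}{\cosh^2(uv)}\le\frac1{2v^2}.$$

Integrating twice proves the first claim:

$$\Psi(v)\le\tfrac12(v-1-\ln v)=\frac12\int_0^{\pm g}\frac{t\,dt}{(1+t)^2}\le\frac{g^2}{4(1-|g|)^2}.$$

For the second claim put $s=\sqrt{1-d^2}$, so that

$$N_j=\frac{jX}s-\frac{x(1-dZ)}{s^2}.$$

The function $F$ is convex and is invariant under $\sigma_j\mapsto Z\sigma_{-j}Z$. We may therefore assume $\sigma_j=\frac14[1+zZ+j(wX+w'Y)]$. With $r^2=z^2+w^2+w'^2$,

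$$F=\phi(r)-\phi(z)-\frac{uw}s+\frac{ux(1-dz)}{s^2}.$$

Let $y(t)=w^2/(1-z^2t^2)$. We drop $w'$, use Eq. (5), and bound the convex function $y\mapsto-\ln(1-t^2y)$ by its tangent at $y=x^2$:

$$\phi(r)-\phi(z)\ge-\frac12\int_0^1\ln[1-t^2y(t)]\,\frac{dt}{t^2}\ge\phi(x)+\frac12\int_0^1\frac{y(t)-x^2}{1-x^2t^2}\,dt.$$

The inequality of arithmetic and geometric means gives

$$y(t)\ge\frac{2wx}s-\frac{x^2(1-z^2t^2)}{s^2}.$$

The integrals needed are $\int_0^1dt/(1-x^2t^2)=L$ and $\int_0^1x^2t^2\,dt/(1-x^2t^2)=L-1$. After inserting them, the terms in $w$ cancel and

$$F\ge\phi(x)+\frac{(L-1)z^2-2ux\,dz+ux\,d^2}{2s^2}.$$

The right-hand side is smallest at $z=kd$, where it equals $\phi(x)-cd^2/s^2$. ∎

### D. Constraints from one-photon calibration

In a linear-optical receiver, the no-click operator of the $Z$ basis on $n$ photons is $(1-p_Z)(1-W_Z)^{\otimes n}$, restricted to the symmetric subspace. Here $W_Z$ is the one-photon click operator without dark counts, and $p_Z$ is the probability of at least one dark count. The same form holds for the $X$ basis. The operators $W_Z$ and $W_X$ may couple the modes and polarizations arbitrarily.

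**Lemma 3.** *Suppose that $aW_X\le W_Z\le bW_X$ and $ap_X\le p_Z\le bp_X$, with $0<a\le1\le b$. Then $aC_X\le C\le bC_X$ on the whole Fock space. Hence Eq. (3) holds with $\epsilon=(b-a)/(b+a)$.*

*Proof.* Tensor powers preserve the order of positive operators, so on $n$ photons

$$C\ge1-(1-ap_X)(1-aW_X)^{\otimes n}.$$

Diagonalize $W_X$. For numbers $t_i\in[0,1]$,

$$1-\prod_i(1-at_i)=\sum_iat_i\prod_{l<i}(1-at_l)\ge a\Big[1-\prod_i(1-t_i)\Big].$$

Thus $C\ge aC_X$. Exchanging the bases and replacing $a$ by $1/b$ gives the other inequality. ∎

## IV. Secret-key rates

### A. Key rates for an arbitrary receiver

**Theorem 2 (Closed-form bound).** *Every receiver with mismatch at most $\epsilon<1/2$ satisfies Eq. (7) whenever $e_X\le e$, with*

$$\kappa=\Big(c+\frac14\Big)\frac{\epsilon^2}{1-2\epsilon}.\tag{12}$$

*Proof.* Take $\epsilon>0$; the case $\epsilon=0$ follows as a limit. Put $\mu=\kappa^{-1/2}$, and define $d_0,g_0\in(0,1)$ by

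$$d_0^{-2}=1+c\mu^2,\qquad g_0^{-1}=1+\mu/2.$$

By Lemma 2, the four receivers $\mathsf Q(\pm d_0,0)$ and $\mathsf Q(0,\pm g_0)$ admit the penalty $\kappa$.

Since $c\ge0$, we have $\mu\le2\sqrt{1-2\epsilon}/\epsilon\le2/\epsilon-2$. Therefore

$$d_0^{-2}+g_0^{-2}=2+\mu+\frac{1-2\epsilon}{\epsilon^2}\le\frac1{\epsilon^2}.$$

If $d^2+g^2=\epsilon^2$, the Cauchy–Schwarz inequality now gives $|d|/d_0+|g|/g_0\le1$. So $\mathsf Q(d,g)$ is a convex combination of the four receivers and admits $\kappa$. Theorem 1 completes the proof. ∎

Because $c\le1$, Eq. (2) follows for $0<e_X<1/2$. Letting $e\to0$ covers $e_X=0$.

For a large mismatch, one can instead split $C=aC_X+(C-aC_X)$, where $aC_X\le C$. The first part has no mismatch, and the second contributes nonnegative entropy. Equation (8) then gives Eq. (1) with $a$ in place of $\eta$.

### B. The optimal second-order coefficient

Let $\kappa_*(\epsilon)$ be the supremum of $\phi(x)-H/Q_Z$ over all receivers with mismatch at most $\epsilon$ and all states with $e_X=e$.

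**Theorem 3 (Optimal loss).** *As $\epsilon\to0$,*

$$\kappa_*(\epsilon)=c\,\epsilon^2+O(\epsilon^3),$$

*where the implied constant depends only on $e$. For any prescribed $e_Z$, a one-photon attack attains this value. Its complete click statistics equal those of a mismatch-free receiver behind a lossy Pauli channel.*

*Proof. Upper bound.* Write $\Phi(kd,d,g)=\Phi_0+\Phi_XX+\Phi_ZZ$. This matrix is real and depends analytically on $(d,g)$ near the origin.

Conjugation by $X$ sends $d$ to $-d$, and conjugation by $Z$ sends $g$ to $-g$. Hence $\Phi_0$ is even in both variables, $\Phi_X$ is even in $d$, and $\Phi_Z$ is even in $g$. No component contains the monomial $dg$, so it suffices to expand along the two axes.

For $d=0$, Eq. (11) and $\Psi''(1)=2\tilde c$ give $\Phi=\tilde cg^2+O(g^3)$.

For $g=0$, put $s=\sqrt{1-d^2}$ and

$$\xi=kd+\frac{uxd}{s^2},\qquad R=\sqrt{\xi^2+\frac{u^2}{s^2}},\qquad z=\frac{\xi\tanh R}R.$$

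Direct exponentiation in Eq. (10) gives

$$\Phi_0=\ln\cosh R+\tfrac12\ln(1-z^2)-\frac{ux}{s^2}+\phi(x),\qquad\Phi_X=0,\qquad\Phi_Z=\operatorname{artanh}z-kd.$$

Since $k+ux=kL$, we have $\xi=kLd+O(d^3)$ and $z=kd+O(d^3)$. Thus $\Phi_Z=O(d^3)$ and

$$\Phi_0=\tfrac12d^2\,[k^2L+ux-k^2-2ux]+O(d^4)=cd^2+O(d^4).$$

Combining the two axes,

$$\Phi(kd,d,g)=cd^2+\tilde cg^2+O\big((d^2+g^2)^{3/2}\big).\tag{13}$$

The upper bound follows from $\tilde c\le c$, Lemma 1 and Theorem 1.

*Attack.* We refine the combination of a time shift and a probe considered in Ref. [9]. Put $z_0=(k-1)\epsilon$, and take $\epsilon$ small enough that $x^2+z_0^2\le1$.

The receiver has two modes $m=\pm1$ and no dark counts. Its key-basis efficiencies are $(1\pm m\epsilon)/2$, and both test-basis efficiencies are $(1+\epsilon z_0)/2$. By Lemma 3 its mismatch is at most $\epsilon$.

Eve chooses $m$ uniformly. She prepares the state on $\operatorname{span}\{|00\rangle,|11\rangle\}$ with Bloch vector $(x,0,mz_0)$, with Bob's photon in mode $m$. With probability $e_Z$ she conjugates this state by $X_A$. She keeps her choices and a purification. Alice's marginal is maximally mixed, so a channel acting on Alice's signals realizes this attack.

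Both bases click with probability $(1+\epsilon z_0)/2$. The bits are uniform, the error rates are $e$ and $e_Z$, and outcomes in different bases are independent. These are the claimed statistics.

After a key-basis click, the Bloch vector is $(w,0,mz)$, where

$$w=\frac{x\sqrt{1-\epsilon^2}}{1+\epsilon z_0},\qquad z=\frac{z_0+\epsilon}{1+\epsilon z_0}.$$

Hence $H/Q_Z=\phi(\sqrt{w^2+z^2})-\phi(z)$. Up to terms of order $\epsilon^4$, we have $z^2=k^2\epsilon^2$ and $w^2=x^2[1+(1-2k)\epsilon^2]$. The derivative of $\phi$ with respect to $r^2$ at $r=x$ is $L/2$. Therefore

$$\frac H{Q_Z}=\phi(x)+\frac{\epsilon^2}2\big[(L-1)k^2+ux(1-2k)\big]+O(\epsilon^4)=\phi(x)-c\epsilon^2+O(\epsilon^4).\qquad∎$$

Consequently, an analysis that knows only $\epsilon$ cannot improve the coefficient $c$ for this protocol, whichever click statistics it uses.

### C. Key rates with active-detection efficiency mismatch

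Let the two detectors have efficiency operators $0\le\Gamma_\pm\le1$ on a mode space of any finite dimension. These operators need not commute, so modes may interfere. Detector $j$ registers a photon with the operator $\frac12(1+jZ)\otimes\Gamma_j$ or $\frac12(1+jX)\otimes\Gamma_j$, according to the basis. The two detectors may have different dark-count probabilities.

We assume only that

$$\eta\,\Gamma_+\le\Gamma_-\le\Gamma_+/\eta,$$

and we put $\beta=(1-\eta)/(1+\eta)$. With $\Gamma=(\Gamma_++\Gamma_-)/2$, we can write

$$\Gamma_\pm=\Gamma^{1/2}(1\pm\Theta)\Gamma^{1/2},\qquad\|\Theta\|\le\beta.$$

For an eigenvalue $d$ of $\Theta$, the roots of $\det[1+dZ-\lambda(1+dX)]=0$ are $\lambda=(1\pm|d|\sqrt{2-d^2})/(1-d^2)$. So Lemma 3 applies with

$$a=\frac1b=\frac{1-\beta\sqrt{2-\beta^2}}{1-\beta^2}\ge\eta,\qquad\epsilon=\beta\sqrt{2-\beta^2}.\tag{14}$$

For these receivers we can also find the exact worst case. Define

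$$\mathsf T(d)=\big(1+dZ,\;(1+d)P_+,\;(1-d)P_-\big).$$

Up to a common factor, $\mathsf T(\beta)$ and $\mathsf T(-\beta)$ describe one photon in the two modes of Table I of Ref. [3], with $\eta_2/\eta_1=\eta$.

**Theorem 4 (Single photons are the worst case).** *Let $1/\sqrt5\le\eta<1$. In each photon-number sector, every active receiver with ratio $\eta$ is composed from $\mathsf T(\pm\beta)$. The infimum of $H/Q_Z$ over all such receivers and all attacks with $e_X=e$ equals the two-qubit convex program*

$$\min\big\{H_{\mathsf T(\beta)}(\rho):\ \rho_{AB}\ge0,\ Q_Z=1,\ q=eQ_X\big\},\tag{15}$$

*in which Eve holds a purification. The value of this program is $\phi(x)-(c+\tilde c)\beta^2+O(\beta^3)$.*

*Proof. Building blocks.* The following receivers are composed from $\mathsf T(\pm\beta)$.

1. $\mathsf T(d)$ for $|d|\le\beta$, by convex combination.
2. $\mathsf Q(d,0)=\frac12[\mathsf T(d)+X\mathsf T(-d)X]$ for $|d|\le\beta$.
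3. $(1+dZ,\frac12,\frac12)$ for $|d|\le\beta$, by averaging item 2 with its conjugate under $Z$.
4. Scalar triples $(1,m_+,m_-)$ with $m_\pm\ge0$ and $|m_++m_--1|\le\beta$. These are mixtures of $\langle+|\mathsf T(d)|+\rangle=(1,1+d,0)$ and $\langle-|\mathsf T(-d)|-\rangle=(1,0,1+d)$.

*Dark counts.* Conditioned on at least one dark count, $C=C_X=1$. Diagonalizing $M_+$ reduces this case to item 4. We may thus assume that no dark count occurs.

*Removing the mean efficiency.* Embed the $n$-photon sector in the full tensor power, and put $G=1\otimes\Gamma$. The operator for a given set of detectors to stay silent has the form

$$(1-G^{1/2}TG^{1/2})^{\otimes n}=\big[(1-G)+G^{1/2}(1-T)G^{1/2}\big]^{\otimes n}.$$

Here $T$ is the one-photon click operator of that set, with $\Gamma_\pm$ replaced by $1\pm\Theta$. Every POVM element is a linear combination of such operators.

Expand the right-hand side over subsets of the photons. This composes the receiver from formal receivers with efficiencies $1\pm\Theta$ and at most $n$ photons. The step resembles the usual extraction of a common loss [9], except that the remaining efficiencies may exceed one.

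Diagonalize $\Theta$, so that photon $i$ has a definite bias $d_i$ with $|d_i|\le\beta$. No photons give the zero triple, and one photon gives $\mathsf T(d_1)$.

*Two or more photons.* For $n\ge2$,

$$C=1+\delta Z^{\otimes n},\qquad\delta=-\prod_i(-d_i),\qquad|\delta|\le\beta^2.$$

The operators $M_j$ are diagonal in the basis of $X$ strings $y\in\{\pm\}^n$. Their entries are

$$M_j(y)=\tfrac12(1-\pi_j)(1+\pi_{-j}),\qquad\pi_j=\prod_{i:\,y_i=j}(-jd_i).$$

In particular, $|M_+(y)+M_-(y)-1|=|\pi_+\pi_-|\le\beta^2$.

Each pair of strings $\{y,-y\}$ spans an invariant qubit on which $Z^{\otimes n}$ acts as $Z$. The hypothesis on $\eta$ is equivalent to $\beta\le(1-\beta)^2$, and it implies $\beta<1/2$. There are two kinds of pairs.

- For the constant strings, $M_j(j,\dots,j)\ge1-\beta^2\ge\beta$ and the other entries vanish. Subtract $\beta\,\mathsf Q(\delta/\beta,0)$.
- For every other pair, all entries are at least $(1-\beta)^2/2\ge\beta/2$. Subtract $\beta\,(1+\delta Z/\beta,\frac12,\frac12)$.

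The subtracted terms are multiples of items 2 and 3. The remainder has $C=1-\beta$ and nonnegative diagonal $M_\pm$. The sum of these differs from $1-\beta$ by at most $\beta^2\le\beta(1-\beta)$. So the remainder is composed from item 4, which proves the first claim.

*The convex program.* Conjugation by $Y\otimes Y$ turns a state for $\mathsf T(-\beta)$ into a state for $\mathsf T(\beta)$ with the same $H$, $Q_Z$, $Q_X$ and $q$. Add up all the two-qubit operators in Eq. (8), over all sectors, and give Eve a purification of the sum. This preserves $Q_Z$, $Q_X$ and $q$, and it does not increase $H$.

Conversely, any two-qubit state gives a one-photon attack. Scale it down and add vacuum terms so that Alice's marginal is maximally mixed. The infimum therefore equals Eq. (15).

*Expansion.* With $s=\sqrt{1-\beta^2}$ and $V=(1+\beta X)^{1/2}/s$,

$$\mathsf T(\beta)=V^\dagger\big(1+\beta sZ-\beta X,\;s^2P_+,\;s^2P_-\big)V.$$

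Up to rescaling the test operators, the program is thus that of $\mathsf Q(d,g)$ with $(d,g)=(\beta s,-\beta)$. Lemma 1 and Eq. (13) give the lower bound on its value.

For the upper bound, take the state after a click to be $\sum_j|j\rangle\langle j|\otimes\sigma_j$, with $\sigma_j\propto\exp(kdZ+u'N_j)$ and a common normalization. For such states the uncertainty relation is an equality. At $u'=u$ the proof of Lemma 1 is also an equality, so $F=\phi(x)-\operatorname{Tr}\sigma\Phi$.

Both $F$ and the constraint function $\sum_j\operatorname{Tr}\sigma_jN_j$ are analytic in $(u',d,g)$ and even in $d$ and in $g$. At $d=g=0$, the constraint function is $\tanh u'-x$, and $F$ is stationary at $u'=u$. By the implicit function theorem, the constraint $q=eQ_X$ holds for some $u'=u+O(\beta^2)$. This shift changes $F$ by $O(\beta^4)$. Since then $H/Q_Z=F$, Eq. (13) gives the matching upper bound. ∎

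Theorem 4 is exact for bounds on $H/Q_Z$ that depend on $\eta$ and $e_X$. It also shows that the two-mode model of Ref. [3], introduced there as an illustration, is the worst case among all active receivers with the same ratio.

Table I evaluates the formulas at $e_X=3\%$, where $c\approx0.755$ and $\tilde c\approx0.176$.

**Table I.** Loss relative to $1-h(e_X)-h(e_Z)$, in bits per detected key round, for an active receiver with $Q_X=Q_Z$. The last column is the leading term $(c+\tilde c)\beta^2/\ln2$ only.

| $\eta$ | Eq. (1), Ref. [10] | Eqs. (12) and (14) | Optimum, leading term |
|---|---|---|---|
| 0.95 | 0.040 | 0.0021 | 0.0009 |
| 0.90 | 0.081 | 0.0094 | 0.0037 |
| 0.80 | 0.161 | 0.052 | 0.017 |

### D. Key rates with passive-detection efficiency mismatch

Consider a 50/50 passive receiver. Suppose that in each mode the four efficiencies lie within a factor $\eta$ of the largest, whose value may vary freely between modes. This includes Table II of Ref. [3] and the efficiency ranges considered in Ref. [11].

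Then $\eta W_X\le W_Z\le W_X/\eta$. If the dark-count probabilities obey the same bounds, Theorem 2 applies with

$$\epsilon=\frac{1-\eta^2}{1+\eta^2},$$

provided this is below $1/2$. The loss is again $O((1-\eta)^2)$. It does not depend on the number of modes, and no cross-click statistics are needed.

### E. Coherent attacks

We use the generalized entropy accumulation theorem [23] with trivial memory registers. Let channels $E_{i-1}\to\hat A_iT_iE_i$ produce classical values $T_i$ that remain readable from the side information. Suppose that an affine function $f$ of the distribution of $T_i$ lower-bounds $H(\hat A_i|E_i\tilde E)$ for every input, where $\tilde E$ is any reference system.

Let $\Omega$ be an event determined by $T_1,\dots,T_N$. Conditioned on $\Omega$, the smooth min-entropy of $\hat A_1\cdots\hat A_N$ given $E_N$ is at least

$$N\min_\Omega f(\text{frequencies})-O(\sqrt N).$$

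The constants depend only on the smoothing parameter, $\Pr[\Omega]$, the dimension of $\hat A_i$ and the range of $f$. In particular, the bound extends to Fock space by truncation.

Let each party choose the $X$ basis with probability $p$. Take $\hat A_i$ to be Alice's detected key bit, or a fixed symbol in other rounds. Let $E_i$ contain Eve's system, all announcements so far and all unmeasured signals. Let $T_i$ record a key click, a correct test, a wrong test, or none of these. Since Eq. (6) holds for every state, we may take

$$f(P)\ln2=[\phi(x)-\kappa]\,P(\text{key})+2\nu u\,\frac{(1-p)^2}{p^2}\big[e\,P(\text{correct})-(1-e)\,P(\text{wrong})\big].$$

Suppose that $\kappa<\phi(x)$, and that the protocol accepts when it sees at least $N_0$ key clicks and a test error rate of at most $e$. The smooth min-entropy is then at least $N_0[1-h(e)-\kappa/\ln2]-O(\sqrt N)$. Letting $N\to\infty$ and then $p\to0$ establishes Eq. (7) against coherent attacks.

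## V. Conclusion

A mismatch of size $\epsilon$ costs BB84 a worst-case loss of $c\,\epsilon^2/\ln2+O(\epsilon^3)$ bits per detected round, and Eq. (12) bounds this loss explicitly. Compared with Ref. [3], the proof needs no numerically supported inequalities and no table of efficiencies. It allows any number of modes, interference between them and dark counts. Compared with Eq. (1) and later phase-error bounds, it lowers the loss from first to second order, and no higher order is possible.

Some limits remain. A numerical analysis that knows every efficiency exactly and uses finer statistics may still give a higher rate for a particular receiver. We have not optimized the finite-size terms. We have also not treated source flaws, detector memory or strongly unbalanced passive beam splitters.

## Appendix A: Bounds on the coefficients

Put $\gamma=\sqrt{1-x^2}=1/\cosh u$. From Eq. (4),

$$c=\frac{x^2L\,(1-\gamma^2L)}{2(L-1)},\qquad c-\tilde c=\frac{x^2L\,(1-\gamma^2L^2)}{2(L-1)}.$$

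Since $L>1$ and $\gamma L=u/\sinh u\le1$, we obtain $c\ge\tilde c>0$.

The inequality $c\le x^2$ is equivalent to $\gamma^2L^2+L\ge2$, a known hyperbolic Wilker inequality. For completeness, comparing power series gives $3\sinh u\le u(2+\cosh u)$, that is, $L\ge3/(1+2\gamma)$. Hence

$$\gamma^2L^2+L-2\ge\frac{(1-\gamma)^2}{(1+2\gamma)^2}\ge0.$$
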